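\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{O_{\mathrm{con}}}
\newcommand{\tends}{\rightsquigarrow}

\title[Curvature growth via a residue]
{Curvature growth of K\"ahler cone metrics via the residue of the Levi-Civita connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

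\subjclass[2020]{Primary 53C55; Secondary 32Q20}
\keywords{Cone singularities, Levi-Civita connection, residue, second fundamental form, holomorphic splitting}

\begin{document}

\begin{abstract}
We give a short proof of de Borbon's formula for the leading mixed curvature of a K\"ahler metric with cone angle \(2\pi\beta\in(\pi,2\pi)\) along a smooth divisor, and hence of his result that bounded curvature splits the normal bundle sequence. The proof uses no normal coordinates and reduces to taking the limit of one linear system.
\end{abstract}

\maketitle

\section{Introduction}

Let \(g\) be a K\"ahler metric with cone angle \(2\pi\beta\) along a smooth divisor \(D\subset X\), where \(1/2<\beta<1\). Although \(g\) is modelled on a flat cone, its curvature can blow up at \(D\). One would like to know which pairs \((X,D)\) allow it to stay bounded.

By the work of Arezzo--Della Vedova--La Nave \cite{ADVLN}, a holomorphic tubular neighbourhood of \(D\) is enough. As they report, Donaldson proposed that the right condition is the holomorphic splitting of
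\begin{equation}\label{eq:sequence}
 0\longrightarrow TD\longrightarrow TX|_D\longrightarrow N_D\longrightarrow0.
\end{equation}
De Borbon \cite{dB} proved that this condition is necessary, for a class of metrics which he calls admissible. His main theorem expresses the leading term of a mixed curvature component through the second fundamental form of \(TD\) in \(TX|_D\), taken with respect to a boundary Hermitian metric \(h\). His proof transforms the expansion of the potential under coordinate changes, constructs Bochner coordinates adapted to \(D\), and then estimates the inverse metric and each type of term in the curvature formula.

Here we prove the same theorem, under the same hypotheses, without these steps. If \(D=\{z=0\}\), the singular factor in the mixed curvature is carried by the single vector field
\[
 W=z\nabla_{\partial_z}\partial_z .
\]
After one equation is rescaled, the linear system defining \(W\) has an invertible limit at \(D\). The limiting equations say that \(W\) is \(h\)-orthogonal to \(TD\) and that \(dz(W)=\beta-1\), and the theorem follows by substitution. The resulting formula holds in all coordinates adapted to \(D\), locally uniformly along \(D\), and with a power saving in the error.

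\subsection*{Outline}

Section~\ref{sec:boundary} recalls admissible metrics (Definition~\ref{def:admissible}) and characterizes \(h\) by two coordinate-free limits (Proposition~\ref{prop:h}). Section~\ref{sec:curvature} finds the limit of \(W\) (Lemma~\ref{lem:residue}) and deduces the curvature formula (Theorem~\ref{thm:main}), the growth rate (Corollary~\ref{cor:growth}) and the splitting (Corollary~\ref{cor:splitting}). The proofs use no result from the papers cited.

\subsection*{Acknowledgements}

The theorem, its two corollaries and the notion of admissibility are due to de Borbon \cite{dB}. He credits Donaldson for the metric \(h\), and notes in \cite[Remark~2.8]{dB} that the \(h\)-normal line of \(D\) is a limit of \(g\)-normal lines. The idea of looking at \(W\) comes from the flat case. There the Levi-Civita connection is logarithmic, and the image of its residue is a holomorphic complement to \(TD\); see Panov \cite[\S4]{Panov}, de Borbon--Panov \cite{dBP} and de Borbon \cite[\S\S3--4]{dBchsc}. For curved cone metrics, the Christoffel symbols are estimated, and the term \((\beta-1)/z\) is isolated, in \cite[\S2.1]{dBchsc}, which also discusses earlier estimates of Keller--Zheng and Song--Wang.

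\section{The boundary Hermitian metric as a limit}\label{sec:boundary}

\subsection{Admissible metrics}

Holomorphic coordinates \((z,y)=(z,y^2,\ldots,y^n)\) are \emph{adapted} if \(D=\{z=0\}\). We put \(\rho=|z|\), \(\partial_1=\partial_z\) and \(\partial_a=\partial_{y^a}\). The indices \(a,b,c\) run from \(2\) to \(n\), all other indices run from \(1\) to \(n\), and repeated indices are summed. Tangent bundles are holomorphic tangent bundles. Hermitian metrics are linear in the first argument, and \(g_{i\bar j}=g(\partial_i,\partial_j)\). All estimates are locally uniform along \(D\).

A function \(F\), smooth off \(D\), is \(\Oc(\rho^\mu)\) if \(F\) and all its iterated derivatives along \(z\partial_z\), \(\partial_a\) and their conjugates are \(O(\rho^\mu)\).

\begin{definition}[{\cite[Definition~2.1]{dB}}]\label{def:admissible}
Let \(1/2<\beta<1\). A K\"ahler metric \(g\) on \(X\setminus D\) is \emph{admissible}, with cone angle \(2\pi\beta\), if each point of \(D\) has adapted coordinates in which \(g\) is uniformly equivalent to \(\rho^{2\beta-2}|dz|^2+\sum_a|dy^a|^2\) and \(g_{i\bar j}=\partial_i\partial_{\bar j}\Phi\) for a real function
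\begin{equation}\label{eq:potential}
 \Phi=A+\bar zQ+z\overline Q+\beta^{-2}s^\beta\rho^{2\beta}
 +\Oc(\rho^{2\beta+\beta\eps}).
\end{equation}
Here \(\eps>0\), and \(A,Q,s\) are smooth functions of \(y\) such that \(A\) is real, \(s>0\), and \(H=(\partial_a\partial_{\bar b}A)\) is positive definite.
\end{definition}

The class \(\Oc(\rho^\mu)\) is the same in all adapted coordinates. This follows from the Leibniz rule, because \(z\partial_z,\partial_2,\ldots,\partial_n\) is a basis of the module of holomorphic vector fields tangent to \(D\), and \(z\) is determined up to a nonvanishing holomorphic factor. The Leibniz rule also shows that exponents add under products. Smooth functions are \(\Oc(1)\), and are \(\Oc(\rho)\) if they vanish on \(D\). Moreover \(\rho^\mu=\Oc(\rho^\mu)\) and \(z^{-1}=\Oc(\rho^{-1})\), so \(\partial_z\) and \(\partial_{\bar z}\) lower the exponent by one.

Near a given point of \(D\), take \(\eps\) from \eqref{eq:potential} and put
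\begin{equation}\label{eq:delta}
 \delta=\min\{\beta\eps,\ 2\beta-1,\ 2-2\beta\}\in(0,1).
\end{equation}
For a smooth function \(F_0\) on \(D\), we write \(F\tends F_0\) if \(F\) differs by \(\Oc(\rho^\delta)\) from one, and hence from every, smooth extension of \(F_0\). This relation does not depend on coordinates. It is compatible with sums, conjugation and multiplication by smooth functions. Directly from the definition,
\begin{equation}\label{eq:rules}
 F\tends F_0
 \quad\Longrightarrow\quad
 \partial_aF\tends\partial_aF_0,\qquad
 z\partial_zF\tends0,\qquad
 \bar z\partial_{\bar z}F\tends0 .
\end{equation}

\subsection{The boundary metric and its second fundamental form}

\begin{proposition}\label{prop:h}
Let \(g\) be admissible. There is a unique smooth Hermitian metric \(h\) on \(TX|_D\) such that
\begin{align}
 g(U,V)&\tends h(U,V)\qquad\text{if \(V\) is tangent to \(D\)},\label{eq:tangent}\\
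 |f|^{2-2\beta}g(U,V)&\tends |df|_h^{-2\beta}\,df(U)\,\overline{df(V)},\label{eq:normal}
\end{align}
for all local holomorphic vector fields \(U,V\) on \(X\) and all local holomorphic defining functions \(f\) of \(D\). In any coordinates in which \eqref{eq:potential} holds,
\begin{equation}\label{eq:matrix}
 (h_{i\bar j})=
 \begin{pmatrix}
 s+q^*H^{-1}q&q^*\\
 q&H
 \end{pmatrix},
\end{equation}
where \(q\) is the column with entries \(q_a=\partial_aQ\).
\end{proposition}

\begin{proof}
The limit \eqref{eq:tangent} determines \(h|_{TD}\) and the line \(TD^\perp\). The limit \eqref{eq:normal} determines \(|df|_h\), and so the norm on that line. Thus \(h\) is unique, and local solutions glue. It remains to check that \eqref{eq:matrix} is a local solution.

The Schur complement of \(H\) in \eqref{eq:matrix} is \(s\), so the matrix is positive definite and \(|dz|_h^2=1/s\). Differentiating \eqref{eq:potential} gives
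\[
 g_{a\bar b}=H_{a\bar b}+\Oc(\rho),\qquad
 g_{a\bar1}=q_a+\Oc(\rho^{2\beta-1}),\qquad
 \rho^{2-2\beta}g_{1\bar1}=s^\beta+\Oc(\rho^{\beta\eps}).
\]
By the choice of \(\delta\), it follows that
\[
 g_{i\bar b}\tends h_{i\bar b},\qquad
 \bar z\,g_{i\bar1}\tends0,\qquad
 \rho^{2-2\beta}g_{i\bar j}\tends s^\beta\delta_{i1}\delta_{j1}.
\]
The first two limits give \eqref{eq:tangent}, since \(V\) is a holomorphic combination of \(z\partial_z\) and the \(\partial_b\). The third gives \eqref{eq:normal} for \(f=z\). Passing to \(f=uz\), with \(u\) holomorphic and nonvanishing, multiplies both sides of \eqref{eq:normal} by \(|u|^{2-2\beta}\).
\end{proof}

Formula \eqref{eq:matrix} shows that \(h\) is the boundary Hermitian metric of \cite[Proposition~2.7]{dB}.

\begin{definition}
Let \(L\subset TX|_D\) be the \(h\)-orthogonal complement of \(TD\), let \(\pi_L\) be the orthogonal projection onto \(L\), and let \(\nabla^h\) be the Chern connection of \(h\). The \emph{second fundamental form} is \(\II_h(U,V)=\pi_L(\nabla^h_UV)\), for sections \(U,V\) of \(TD\).
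\end{definition}

In any adapted coordinates, \(L\) is spanned by \(\ell=\pi_L\partial_z=\ell^k\partial_k\), which is characterized by
\begin{equation}\label{eq:ell}
 \ell^1=1,\qquad \ell^kh_{k\bar b}=0 .
\end{equation}
Since the coordinate frame is holomorphic, \(h(\nabla^h_{\partial_a}\partial_b,\partial_k)=\partial_ah_{b\bar k}\). Hence \(\II_h\) is described by the functions
\begin{equation}\label{eq:B}
 B_{ab}:=h\bigl(\II_h(\partial_a,\partial_b),\partial_z\bigr)
 =h\bigl(\nabla^h_{\partial_a}\partial_b,\ell\bigr)
 =\overline{\ell^k}\,\partial_ah_{b\bar k}.
\end{equation}
They all vanish at a point exactly when \(\II_h\) does.

\section{Mixed curvature and splitting}\label{sec:curvature}

As in \cite{dB}, the curvature of \(g\) is
\begin{equation}\label{eq:R}
 R_{i\bar jk\bar l}
 =-\partial_i\partial_{\bar j}g_{k\bar l}
 +g^{m\bar r}(\partial_ig_{k\bar r})(\partial_{\bar j}g_{m\bar l}).
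\end{equation}

\begin{theorem}[Leading mixed curvature]\label{thm:main}
Let \(1/2<\beta<1\), and let \(g\) be an admissible K\"ahler metric with cone angle \(2\pi\beta\) along the smooth divisor \(D\). In any adapted coordinates, locally uniformly in \(y\) as \(z\to0\),
\begin{equation}\label{eq:main}
 R_{a\bar1b\bar1}(z,y)=\frac{\beta-1}{\bar z}\,B_{ab}(y)+O(|z|^{\delta-1}),
\end{equation}
with \(\delta>0\) as in \eqref{eq:delta}. In particular, suppose that the coordinates are centred at \(p\in D\) and that \((h_{i\bar j}(p))\) is the identity matrix. Write \(\II_h(\partial_a,\partial_b)|_p=(\II_h)_{ab}(p)\,\partial_z\). Then, along \(y=0\),
\begin{equation}\label{eq:pointwise}
 R_{a\bar1b\bar1}=\frac{\beta-1}{\bar z}\,(\II_h)_{ab}(p)+o(|z|^{-1}).
\end{equation}
\end{theorem}

The main theorem of \cite{dB}, Theorem~3.1 there, is \eqref{eq:pointwise} in the adapted normal coordinates of that paper. Those coordinates have \(H(p)=I\), \(q(p)=0\) and \(s(p)=1\), so by \eqref{eq:matrix} they satisfy our normalization. A linear change of any adapted coordinates centred at \(p\) also achieves it.

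Fix adapted coordinates, let \(\nabla\) be the Levi-Civita connection of \(g\), and put
\[
 W=z\nabla_{\partial_z}\partial_z=W^k\partial_k,
 \qquad
 W^k=z\,g^{k\bar j}\partial_zg_{1\bar j}.
\]

\begin{lemma}[The residue]\label{lem:residue}
We have \(W^k=(\beta-1)\ell^k+O(\rho^\delta)\).
\end{lemma}

\begin{proof}
Set \(G_k=\rho^{2-2\beta}g_{k\bar1}\) and \(\sigma=|dz|_h^{-2\beta}>0\). By Proposition~\ref{prop:h},
\[
 G_k\tends\sigma\delta_{k1},\qquad g_{k\bar b}\tends h_{k\bar b}.
\]
The components of \(W\) solve \(W^kg_{k\bar j}=z\partial_zg_{1\bar j}\). Multiply the equation with \(j=1\) by \(\rho^{2-2\beta}\). Since \(z\partial_z\rho^{2\beta-2}=(\beta-1)\rho^{2\beta-2}\), the system becomes
\[
 W^kG_k=(\beta-1)G_1+z\partial_zG_1,
 \qquad
 W^kg_{k\bar b}=z\partial_zg_{1\bar b}.
\]
By \eqref{eq:rules}, its coefficients and right-hand sides are within \(O(\rho^\delta)\) of those of the system
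\[
 w^1\sigma=(\beta-1)\sigma,
 \qquad
 w^kh_{k\bar b}=0 .
\]
The latter has determinant \(\sigma\det(h_{a\bar b})>0\), and its solution is \(w=(\beta-1)\ell\) by \eqref{eq:ell}. The lemma follows from Cramer's rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(\overline{W^k}=\bar z\,g^{m\bar k}\partial_{\bar z}g_{m\bar1}\), formula \eqref{eq:R} reads
\[
 \bar z\,R_{a\bar1b\bar1}
 =-\bar z\partial_{\bar z}\bigl(\partial_ag_{b\bar1}\bigr)
 +\overline{W^k}\,\partial_ag_{b\bar k}.
\]
The conjugate of \eqref{eq:tangent} gives \(g_{b\bar k}\tends h_{b\bar k}\), so \(\partial_ag_{b\bar k}\tends\partial_ah_{b\bar k}\) by \eqref{eq:rules}. The first term on the right is therefore \(O(\rho^\delta)\), again by \eqref{eq:rules}. By Lemma~\ref{lem:residue} and \eqref{eq:B}, the second is \((\beta-1)B_{ab}+O(\rho^\delta)\). This proves \eqref{eq:main}. If \((h_{i\bar j}(p))\) is the identity, then \(\partial_z\) is a unit vector spanning \(L_p\). Hence \(B_{ab}(p)=(\II_h)_{ab}(p)\), which gives \eqref{eq:pointwise}.
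\end{proof}

\begin{corollary}[Growth rate]\label{cor:growth}
Let \(g\) be admissible, and suppose that \(\II_h\) is nonzero at \(p\in D\). Then there is \(\kappa>0\) such that
\[
 |\Rm(g)|_g\geq\kappa\,\rho^{1-2\beta}
\]
at all points of \(X\setminus D\) near \(p\). In particular, \(|\Rm(g)|_g\) tends to infinity at \(p\).
\end{corollary}

\begin{proof}
Proposition~\ref{prop:h} gives \(|\partial_a|_g=O(1)\) and \(|\partial_z|_g^2=O(\rho^{2\beta-2})\). Therefore
\[
 |\bar z\,R_{a\bar1b\bar1}|\leq C\rho^{2\beta-1}|\Rm(g)|_g .
\]
By \eqref{eq:main}, the left side tends to \((1-\beta)|B_{ab}(p)|\) at \(p\), and this is positive for some \(a,b\).
\end{proof}

\begin{corollary}[Splitting]\label{cor:splitting}
If an admissible metric has locally bounded curvature near \(D\), then \(L\) is a holomorphic subbundle of \(TX|_D\). Thus \eqref{eq:sequence} splits holomorphically.
\end{corollary}

\begin{proof}
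Corollary~\ref{cor:growth} forces \(B_{ab}\equiv0\). Apply \(\partial_a\) to the identity \(\overline{\ell^k}h_{b\bar k}=0\). Using \eqref{eq:B} and \(\ell^1=1\), we get
\[
 h_{b\bar c}\,\overline{\partial_{\bar a}\ell^c}=-B_{ab}=0 .
\]
Since \((h_{b\bar c})\) is invertible, \(\ell\) is holomorphic.
\end{proof}

\subsection{Remarks}

\begin{remark}
Lemma~\ref{lem:residue} says that the residue of \(\nabla\) along \(D\) sends \(\partial_z\) to \((\beta-1)\ell\). For a flat metric the Christoffel symbols are holomorphic, and so is the residue. In general the residue is only smooth. The proof of Corollary~\ref{cor:splitting} shows that the coefficient \(B_{ab}\) in \eqref{eq:main} measures its failure to be holomorphic.
\end{remark}

\begin{remark}
Because the bound in Corollary~\ref{cor:growth} holds on a full neighbourhood of \(p\), it can be integrated. The volume form of \(g\) is comparable to \(\rho^{2\beta-2}\) times the Euclidean one, and \(\int_0^1\rho^{t(1-2\beta)+2\beta-1}\,d\rho\) diverges for \(t=2\beta/(2\beta-1)\). So Corollary~\ref{cor:splitting} remains true if \(|\Rm(g)|_g\) is only assumed to be locally in \(L^{2\beta/(2\beta-1)}\) near \(D\).
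\end{remark}

\section*{AI declaration}

This note, including its proofs, was written by an AI system. It is independent of the author of \cite{dB} and has not been refereed.

\end{document}
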